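\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\Br}{Br} \DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic} \DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\SL}{SL} \DeclareMathOperator{\GL}{GL}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\B}{\mathrm{B}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\parskip=8pt plus 2pt minus 2pt

\title[Brauer Groups of Finitely Generated Extensions]
{Brauer Groups of Finitely Generated Extensions of Global Fields}
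\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a function field, in any number of variables, over a global
field $k$. We prove that each primary component of $\Br(K)$ is
determined up to isomorphism by $k$ and one finite group. We compute
this finite group for all function fields in one variable in positive
characteristic: it is the Frobenius-fixed part of the geometric Brauer
group of the associated surface, modulo divisible elements. In
particular, $\Br(K)$ need not be isomorphic to $\Br(k(t))$, and every
ordinal $\omega2+n$ occurs as an Ulm length. Over number fields we give
a criterion for $\Br(K)\cong\Br(k(t))$ and verify it for a field of
genus one over $\Q$.
\end{abstract}


\maketitle

\section*{Introduction}

A finitely generated field that is neither finite nor global is a
\emph{function field} over some global field $k$, by which we mean the
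function field $K$ of a geometrically integral $k$-variety of positive
dimension. The group $\Br(K)$ is countable and torsion, so it is
classified by its divisible subgroup and its Ulm invariants
$U_p(\lambda,\Br(K))$, which we recall in section~\ref{se:prelim}. The
problem of computing them goes back to Fein and Schacher, and for
rational function fields it was solved by Fein, Schacher and Sonn
\cite{FS1,So,FSS1}. Nonrational fields were taken up in \cite{FS2} and
\cite{FSS2}. The second of these papers shows that a field of genus
zero has the same invariants as $k(t)$, with the possible exception of
$U_2(\omega2,\Br(K))$. Sonn and Swallow \cite{SS} proved that this last
invariant vanishes for certain conics over totally real fields,
including all conics over $\Q$ with a point over $\Q(\sqrt2)$. For
these conics, as for rational function fields, the outcome is that
$\Br(K)\cong\Br(k(t))$, a group of Ulm length $\omega2$. One might
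therefore suspect that the abstract group $\Br(K)$ depends only on $k$.

We show that it depends on exactly one further finite group at each
prime, and for surfaces over finite fields we identify that group. For
a prime $p$ different from the characteristic, write
$\Br(K)_p(\omega2)$ for the Ulm subgroup of index $\omega2$ of the
$p$-primary component, write $D$ for the maximal divisible subgroup,
and put
\begin{equation*}
    \Phi_p(K)=\Br(K)_p(\omega2)\big/D(\Br(K)_p),\qquad
    \Phi(K)=\bigoplus_{p\neq\operatorname{char}K}\Phi_p(K).
\end{equation*}

\begin{theorem*}
Let $K$ be a function field over a global field $k$, and let
$p\neq\operatorname{char}k$ be a prime.
\begin{enumerate}[\rm(1)]
\item The group $\Phi_p(K)$ is finite, $D(\Br(K)_p)$ has rank
$\aleph_0$, and for every integer $n\ge1$,
\begin{align*}
    U_p(n-1,\Br(K))&=\begin{cases}
    \aleph_0&\text{if }k(\mu_{p^n})\neq k(\mu_{p^{n+1}}),\\
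    0&\text{otherwise,}\end{cases}\\
    U_p(\omega+n-1,\Br(K))&=\aleph_0.
\end{align*}
Two function fields $K$, $K'$ over $k$ have isomorphic Brauer groups if
and only if $\Phi(K)\cong\Phi(K')$. In particular,
$\Br(K)\cong\Br(k(t))$ if and only if $\Phi(K)=0$.

\item Suppose that $K=\F_q(Y)$, where $Y$ is either a smooth projective
geometrically connected surface or an abelian variety over $\F_q$. Let
$\bar Y=Y\otimes\bar\F_q$ and let $\phi$ be the Frobenius automorphism.
Then $\Br(K)_p(\omega2)$ consists precisely of the $p$-primary classes
that become unramified on $\bar Y$, and
\begin{equation*}
    \Phi_p(K)\cong\Br(\bar Y)_p^{\phi}\big/D(\Br(\bar Y)_p^{\phi}).
\end{equation*}

\item Suppose that $k$ is a number field and $K=k(C)$, where $C$ is a
smooth projective curve with a rational point and with Jacobian $J$.
Assume that $\Sha(J/k)[p]=0$, that $p$ divides no Tamagawa number of
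$J$ at a finite place $v\nmid p$, and that the map
\begin{equation*}
    \rho\colon J(k)\otimes\Z_p\to
    \prod_{v\mid p}\varprojlim_n J(k_v)/p^n
\end{equation*}
has finite kernel and torsion-free cokernel. Then $\Phi_p(K)=0$.
\end{enumerate}
\end{theorem*}

By resolution of singularities for surfaces, parts (1) and (2)
determine the isomorphism class of $\Br(K)$ for every function field in
one variable over a global field of positive characteristic. The Tate
conjecture for divisors on $Y$ predicts that $\Br(\bar Y)_p^\phi$ is
finite (see \cite{Yu}), but we do not assume it. The new invariant is
already nontrivial for elliptic curves.

\begin{corollary}\label{co:length}
Let $\ell$ be a prime and $m$ a positive integer prime to $\ell$. There
is an elliptic curve over a global field of characteristic $\ell$ whose
function field $K$ has $\Phi(K)\cong(\Z/m\Z)^2$. For $p\neq\ell$, the
Ulm lengths of the groups $\Br(K)_p$, as $K$ runs over the function
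fields over global fields of characteristic $\ell$, are exactly the
ordinals $\omega2+n$ with $0\le n<\omega$.
\end{corollary}

Part (3) gives an example of the opposite behavior over $\Q$.

\begin{corollary}\label{co:eleven}
If $K$ is the function field of the elliptic curve $y^2+y=x^3-x^2$ over
$\Q$, then $\Br(K)\cong\Br(\Q(t))$.
\end{corollary}

We do not compute $\Phi_p(K)$ for all function fields. In particular,
part (3) does not apply to conics without rational points, and we do
not know whether $\Phi(K)$ can be nonzero in characteristic zero.

Our method replaces the Auslander--Brumer--Faddeev decomposition by the
residue maps on a model of $K$. After the preliminaries of
section~\ref{se:prelim}, section~\ref{se:below} computes the invariants
below $\omega2$, by an argument that also covers the previously known
cases. Section~\ref{se:finite} proves that $\Phi_p(K)$ is finite and
treats curves over number fields. Part (2) takes two steps, each of
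which accounts for one copy of $\omega$. In section~\ref{se:fixed} we
use the Merkurjev--Suslin theorem and weights to show that a class
ramified only along a smooth ample curve has height at least $\omega$.
In section~\ref{se:monodromy} we use monodromy to show that an
unramified class is $p^n$ times a class of that kind, after a constant
extension of degree prime to $p$. The nearest precedent for the second
step is Schnell's theorem on the tube mapping \cite{Sc}, a statement
about the rational cohomology of complex varieties which, like ours,
rests on ideas from Janssen's theory of vanishing lattices \cite{Ja}.
Section~\ref{se:proof} assembles the proofs.

\section{Preliminaries}\label{se:prelim}

We fix a prime $p$. Until section~\ref{se:proof}, all fields have
characteristic different from $p$.

\subsection{Abelian Groups}\

For an abelian group $A$, let $A[m]$ be the kernel of multiplication by
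$m$ and $A_p$ the $p$-primary torsion subgroup. If $A$ is $p$-primary,
its Ulm subgroups are given by $A(0)=A$, $A(\lambda+1)=pA(\lambda)$,
and intersection at limit ordinals. Elements of $A(\lambda)$ are said
to have height at least $\lambda$. These subgroups are respected by
homomorphisms, commute with direct sums, and satisfy
$A(\lambda)(\mu)=A(\lambda+\mu)$. The Ulm length is the least $\lambda$
with $A(\lambda)=D(A)$, and
\begin{equation*}
    U_p(\lambda,A)=\dim_{\F_p}A(\lambda)[p]/A(\lambda+1)[p].
\end{equation*}
For a torsion group we set $U_p(\lambda,A)=U_p(\lambda,A_p)$. If
$A(\lambda)$ has a cyclic direct summand of order $p^n$, then
$U_p(\lambda+n-1,A)\neq0$. By Ulm's theorem \cite{Ka}, a countable
$p$-primary group is determined by its Ulm invariants and the rank of
$D(A)$.

A $p$-primary group $A$ is \emph{cofinite} if $A[p]$ is finite, that
is, if it is the sum of a finite group and finitely many copies of
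$\QZ$. Subquotients of cofinite groups are cofinite. We also note that
\begin{equation}\label{eq:modp}
    A/pA\text{ finite}\quad\Longrightarrow\quad A/D(A)\text{ finite}.
\end{equation}
Indeed, if $A=A_0+pA$ with $A_0$ finite and killed by $p^r$, then
$p^rA$ is divisible and $A=A_0+p^rA$.

\subsection{Residues and Models}\

For a field $F$ we put
\begin{equation*}
    \X(F)=H^1(F,\QZ),\qquad \B(F)=H^2(F,\QZ(1))=\Br(F)_p.
\end{equation*}
A discrete valuation $v$ with residue field $\kappa$ has residue maps
$\partial_v\colon\B(F)\to\X(\kappa)$ and
$\X(F)\to H^0(\kappa,\QZ(-1))$; see \cite[\S1.4]{CS}. If $\kappa$ is
finitely generated, the last group is finite cyclic of order
$|\mu_{p^\infty}(\kappa)|$.

A \emph{model} of a finitely generated field $F$ is a regular integral
separated scheme $Z$ of finite type over $\Z[1/p]$ with function field
$F$. The \'etale cohomology groups $H^i(Z,\QZ(r))$ are cofinite, by the
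finiteness theorems in \cite[Th.~finitude]{De2} and \cite[Ch.~II]{Mi}.
Purity \cite{Fu} gives the coniveau spectral sequence \cite{BO}
\begin{equation}\label{eq:coniveau}
    E_1^{i,j}=\bigoplus_{z\in Z^{(i)}}H^{j-i}(\kappa(z),\QZ(r-i))
    \Longrightarrow H^{i+j}(Z,\QZ(r)),
\end{equation}
where $Z^{(i)}$ is the set of points of codimension $i$. The
differential on $E_1^{0,j}$ is the sum of the residue maps.

For global fields the next lemma is due to Fein and Schacher
\cite{FS1}.

\begin{lemma}\label{le:char}
Let $F$ be a finitely generated field. Then the elements of
$\X(F)(\omega)$ are unramified on every model of $F$, and
$\X(F)(\omega2)=D(\X(F))$. If $F$ contains a finite field $\F$, then
every element of $D(\X(F))$ vanishes over $F\bar\F$.
\end{lemma}

\begin{proof}
Let $Z$ be a model. Residues of characters lie in finite groups, so
they vanish on $\X(F)(\omega)$. Hence $\X(F)(\omega)$ lies in the
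cofinite group $H^1(Z,\QZ)$, and $\X(F)(\omega)(\omega)$ is divisible.
For the last claim we may take $\F$ to be the full constant field. Then
$H^1(Z\otimes\bar\F,\QZ)$ has only finitely many Galois-invariant
elements \cite[Thm.~1]{KL}, so the divisible group $D(\X(F))$ maps to
zero in it.
\end{proof}

\section{The Invariants Below $\omega2$}\label{se:below}

In this section $K=k(V)$, where $V$ is a smooth affine geometrically
integral variety of positive dimension over a global field $k$. A
closed point $x\in V$ is called separable if $k(x)/k$ is separable.

\begin{proposition}\label{pr:below}
The rank of $D(\B(K))$ and the invariants $U_p(\lambda,\B(K))$ for
$\lambda<\omega2$ have the values given in part {\rm(1)} of the Main
Theorem.
\end{proposition}

\subsection{Character Groups as Direct Summands}\

\begin{lemma}\label{le:summand}
If $x_1,\dots,x_r$ are distinct separable closed points of $V$, then
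$\bigoplus_i\X(k(x_i))$ is isomorphic to a direct summand of $\B(K)$.
\end{lemma}

\begin{proof}
Let $E_i=k(x_i)$ and let $v_i$ be the order of vanishing at $x_i$. Its
residue field $\kappa_i$ is purely transcendental over $E_i$. The
restriction $\X(E_i)\to\X(\kappa_i)$ is a split injection, since for
any field $F$ the map $\X(F)\to\X(F((t)))$ is split by the choice of
the uniformizer $t$.

Each $v_j$ is unramified in $KE_i=K\otimes_kE_i$, and the inclusion
$E_i\subset\kappa_i$ singles out an extension $w_i$ of $v_i$ with
residue field $\kappa_i$. Choose $f_i\in KE_i$ with $w_i(f_i)=1$ that
is a unit at all other extensions of $v_1,\dots,v_r$. Define
\begin{equation*}
    s_i\colon\X(E_i)\to\B(K),\qquad
    s_i(\chi)=\Cor_{KE_i/K}(\chi\cup f_i).
\end{equation*}
Since residues are compatible with corestriction,
$\partial_{v_j}s_i=0$ for $j\neq i$, and $\partial_{v_i}s_i$ is, up to
sign, the restriction to $\kappa_i$. Hence $\sum s_i$ is a split
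injection.
\end{proof}

\begin{lemma}\label{le:points}
\begin{enumerate}[\rm(a)]
\item For every finite separable $F/k$ there are infinitely many
separable closed points $x\in V$ with $k(x)$ linearly disjoint from
$F$.
\item There is a finite separable $L/k$ with the following property.
For every finite separable $F/L$, there are infinitely many separable
closed points $x\in V$ such that $k(x)$ is an extension of $F$ of
degree prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini's theorem we may assume that $V$ is a curve. For (a), choose
a generically \'etale map $V\to\A^1_k$ and apply Hilbert's
irreducibility theorem to the composite $V_F\to\A^1_k$.

For (b), choose $L$ such that $V$ has an $L$-point. By Riemann--Roch
there is $f\in L(V)$ whose only pole is at this point, of an order $N$
prime to $p$ and to the characteristic. Then $F(V)/F(f)$ is separable
of degree $N$. Let $e_1,\dots,e_d$ be a basis of $F/k$, and put
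$t(u)=\sum u_ie_i$. The equation $f(y)=t(u)$ defines an integral
subscheme of $V_F\times_k\A^d_k$ that is generically \'etale over
$\A^d_k$. By Hilbert's theorem, for a Zariski dense set of $u\in k^d$
the fiber $f=t(u)$ is a single separable closed point $y\in V_F$ of
degree $N$ over $F$.

Let $x$ be the image of $y$ in $V$, so that $F(y)=F\cdot k(x)$. If
$k(x)\neq F(y)$, there are two $k$-embeddings
$\sigma,\sigma'\colon F(y)\to\bar k$ that agree on $k(x)$ but not on
$F$. Then $(\sigma t(u),\sigma't(u))$ lies on the image of the curve
$V_{\bar k}$ under $(f^\sigma,f^{\sigma'})$. The linear forms
$\sigma t$ and $\sigma't$ in $u$ are independent, and $F$ has only
finitely many embeddings. So this can happen only for $u$ in a proper
closed subset. The remaining $u$ give infinitely many $x$ with
$k(x)=F(y)$.
\end{proof}

The use of unramified characters in part (b) of the next lemma follows
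an idea of Sonn \cite{So}.

\begin{lemma}\label{le:global}
Let $L$ be a global field and $n\ge1$.
\begin{enumerate}[\rm(a)]
\item If $L(\mu_{p^n})\neq L(\mu_{p^{n+1}})$, then
$U_p(n-1,\X(L))\neq0$.
\item There is a finite separable extension $F/L$ for which
$U_p(\omega+n-1,\X(F))\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=p^n$. In positive characteristic, conditions on places above $p$
are to be ignored.

(a) By Chebotarev's theorem there is a finite place $v\nmid p$ with
$|\mu_{p^\infty}(L_v)|=m$. The field $L_v$ has a totally ramified
character of order $m$. By the Grunwald--Wang theorem
\cite[\S9.2]{NSW}, it is the restriction of some $\chi\in\X(L)$ of
order $m$; there is no obstruction because $v\nmid p$. The residue map
at $v$ sends $\X(L)$ to a cyclic group of order $m$ and sends $\chi$ to
a generator. So $\langle\chi\rangle$ is a direct summand.

(b) We may assume $\mu_{pm}\subset L$, so that $L$ has no real places.
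Fix a finite place $v_0\nmid p$. Choose $a\in L^*$ with $v_0(a)=1$ that
is a local $m$th power above $p$. Next choose $b\in L^*$ that is a unit
at $v_0$ generating the multiplicative group of the residue field, and
that is a local $m$th power above $p$ and at every $v\neq v_0$ with
$v(a)\neq0$. Finally let $F=L(c^{1/m})$, where $c$ is a uniformizer at
every finite $v\nmid p$ at which $a$ or $b$ is not a unit. These places
are totally ramified in $F$, so $m$ divides $w(a)$ and $w(b)$ for all
finite places $w\nmid p$ of $F$.

Let $\theta\in\X(F)[m]$ be the Kummer character of $b$. It is
unramified everywhere, hence everywhere locally divisible. The
obstruction to dividing $\theta$ by $p^r$ lies in $H^2(F,\Z/p^r\Z)$.
This group injects into the product of its localizations
\cite[\S9.1]{NSW}, as $F(\mu_{p^r})/F$ is cyclic. Therefore
$\theta\in\X(F)(\omega)$.

Define an id\`ele $z$ of $F$ as follows. For $w\mid p$ take $z_w^m=a$.
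For the other $w$ with $w(a)\neq0$ take $w(z_w)=w(a)/m$. Elsewhere take
$z_w=1$. Then $z^m/a$ is $1$ above $p$ and a unit at the other finite
places. By Lemma~\ref{le:char} and class field theory, it is killed by
every $\chi\in\X(F)(\omega)$. Thus $\chi\mapsto\chi(z)$ maps
$\X(F)(\omega)$ into $\frac1m\Z/\Z$.

Only the place $w_0$ above $v_0$ contributes to $\theta(z)$. There
$z_{w_0}$ is a uniformizer and $\theta$ is unramified of order $m$, so
$\theta(z)$ has order $m$. Hence $\langle\theta\rangle$ is a direct
summand of $\X(F)(\omega)$ of order $m$.
\end{proof}

\subsection{The Invariants That Vanish}\

\begin{lemma}\label{le:vanish}
If $n\ge1$ and $k(\mu_{p^n})=k(\mu_{p^{n+1}})$, then
$U_p(n-1,\B(K))=0$.
\end{lemma}

\begin{proof}
Let $k'=k(\mu_p)$ for odd $p$ and $k'=k(\mu_4)$ for $p=2$. The
cyclotomic character of $k'$ has image $1+p^w\Z_p$ for some finite $w$,
and the hypothesis forces $n<w$. Thus $\mu_{p^{n+1}}\subset k'$. By the
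Merkurjev--Suslin theorem \cite{MS}, $\B(Kk')[p]$ is generated by
symbol algebras of degree $p$, and each of these is $p^n$ times a
symbol algebra of degree $p^{n+1}$. It is therefore enough to show that
every $\alpha\in\B(K)(n-1)[p]$ is the corestriction of an element of
$\B(Kk')[p]$.

This is clear if $p\nmid[k':k]$. Otherwise $p=2$, $k'\neq k$ and
$n\ge2$, and we use a Bockstein argument (compare \cite{LLT}). Since
$\alpha\in2\B(K)$, it lifts from $H^2(K,\Z/2\Z)$ to $H^2(K,\mu_4)$.
Being a sum of symbols, it also lifts to
$H^2(K,\mu_4^{\otimes2})=H^2(K,\Z/4\Z)$. The connecting maps for the
two extensions $\mu_4$ and $\Z/4\Z$ of $\Z/2\Z$ by $\Z/2\Z$ differ by
cup product with $(-1)$. Hence $(-1)\cup\alpha=0$, and the claim
follows from the exact sequence
\begin{equation*}
    H^2(Kk',\Z/2\Z)\xrightarrow{\Cor}H^2(K,\Z/2\Z)
    \xrightarrow{(-1)\cup}H^3(K,\Z/2\Z).\qedhere
\end{equation*}
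\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:below}]
Lemma~\ref{le:vanish} accounts for the zero values. Since $\B(K)$ is
countable, by Lemma~\ref{le:summand} it suffices to show that each
remaining invariant is nonzero for $\X(k(x))$ for infinitely many
separable $x$.

Every global field has a $\Z_p$-extension, so $D(\X(k(x)))\neq0$. If
$k(\mu_{p^n})\neq k(\mu_{p^{n+1}})$, apply Lemma~\ref{le:points}(a)
with $F=k(\mu_{p^{n+1}})$, and then Lemma~\ref{le:global}(a) to $k(x)$.
For the invariant at $\omega+n-1$, take $L$ from
Lemma~\ref{le:points}(b) and $F/L$ from Lemma~\ref{le:global}(b).
Whenever $[k(x):F]$ is prime to $p$, restriction and corestriction
exhibit $\X(F)$ as a direct summand of $\X(k(x))$.
\end{proof}

\section{The Group $\Phi_p(K)$}\label{se:finite}

\subsection{Finiteness}\

\begin{proposition}\label{pr:finite}
For every function field $K$ over a global field, $\Phi_p(K)$ is
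finite.
\end{proposition}

\begin{proof}
Choose a model $Z$ of $K$ and consider \eqref{eq:coniveau} with $r=1$.
Since $E_1^{i,j}=0$ for $i>j$, we have $E_2^{0,2}=E_\infty^{0,2}$ and
$E_2^{1,2}=E_\infty^{1,2}$. Both groups are therefore cofinite. Put
\begin{equation*}
    A=\bigoplus_{z\in Z^{(1)}}D(\X(\kappa(z)))\subset E_1^{1,2}.
\end{equation*}
The group $E_1^{2,2}$ is a direct sum of finite groups, so the
differential kills the divisible group $A$. We obtain a map
$A\to E_2^{1,2}$. Let $A_0$ be its kernel. Since $A$ is divisible,
$A_0/pA_0$ is a quotient of the finite group $(A/A_0)[p]$.

Let $B_0\subset\B(K)$ consist of the classes whose family of residues
lies in $A$. There is an exact sequence
\begin{equation*}
    0\to E_2^{0,2}\to B_0\to A_0\to0.
\end{equation*}
Hence $B_0/pB_0$ is finite, and so is $B_0/D(B_0)$ by \eqref{eq:modp}.
By Lemma~\ref{le:char}, $D(\B(K))\subset\B(K)(\omega2)\subset B_0$.
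Thus $\Phi_p(K)$ is a subgroup of $B_0/D(B_0)$.
\end{proof}

\subsection{Curves over Number Fields}\

\begin{proposition}\label{pr:number}
Under the hypotheses of part {\rm(3)} of the Main Theorem, every
$\alpha\in\B(K)(\omega2)$ lies in $D(\B(K))$.
\end{proposition}

\begin{proof}
We may change $\alpha$ by elements of $D(\B(K))$. Fix $x_0\in C(k)$.

We first remove the ramification of $\alpha$ on $C$. Let $T\subset C$
be a finite set of closed points containing $x_0$ and all points at
which $\alpha$ ramifies. Choose a ring $R$ of $\Sigma$-integers of $k$,
with $1/p\in R$, over which $C$ has a smooth proper model $\mathcal C$
and the closure $\mathcal T$ of $T$ is \'etale.

Let $V_pJ$ be the rational Tate module. The groups $H^2(k_v,V_pJ)$
vanish by local duality. By Poitou--Tate duality, $H^2(R,V_pJ)$ is then
dual to the kernel of
\begin{equation*}
    H^1(R,V_pJ)\to\bigoplus_{v\in\Sigma}H^1(k_v,V_pJ).
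\end{equation*}
This kernel lies in the Selmer group, which is $J(k)\otimes\Q_p$
because $\Sha(J/k)[p]=0$. It is zero because $\ker\rho$ is finite. So
$H^2(R,V_pJ)=0$, and the Leray spectral sequence shows that the trace
map $H^3(\mathcal C,\Q_p(1))\to H^1(R,\Q_p)$ is injective. Hence, in
the Gysin sequence
\begin{equation*}
    H^2(\mathcal C\setminus\mathcal T,\Q_p(1))\to
    H^1(\mathcal T,\Q_p)\to H^3(\mathcal C,\Q_p(1)),
\end{equation*}
the summand of the middle term belonging to $x_0$ maps isomorphically
onto the last term. The first term therefore surjects onto the sum of
the other summands.

By Lemma~\ref{le:char} the residues of $\alpha$ on $T$ are divisible
characters, so they come from $H^1(\mathcal T,\Q_p)$. Subtracting from
$\alpha$ the image of an element of the vector space
$H^2(\mathcal C\setminus\mathcal T,\Q_p(1))$, we may assume that
$\alpha$ is unramified on $C$ away from $x_0$. The corestrictions of
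the residues have sum zero, so $\alpha\in\Br(C)$.

At an archimedean place $v$ the group $\Br(k_v(C))$ is killed by $2$,
and $\alpha\in2\Br(K)$, so $\alpha$ vanishes there. In particular
$\alpha(x_0)\in D(\B(k))$. After subtracting this class we may regard
$\alpha$ as an element of $H^1(k,J)_p$, since $H^1(k,J)$ is the kernel
of evaluation at $x_0$ on $\Br(C)$.

Let $v\nmid p$ be finite, and take a regular proper model of $C$ at
$v$. By Lemma~\ref{le:char}, the residues of $\alpha$ along the
components of the special fiber die in a constant extension. So
$\alpha$ becomes unramified on the model over the integers of the
maximal unramified extension of $k_v$. That scheme has no $p$-primary
Brauer classes \cite[Thm.~3.1]{Gr}. Hence the image of $\alpha$ in
$H^1(k_v,J)$ is unramified. The group of unramified classes has order
equal to the Tamagawa number \cite[I, Prop.~3.8]{Mi}, so this image is
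zero.

Thus $\alpha$ belongs to the group of classes in $H^1(k,J)_p$ that are
locally trivial at every $v\nmid p$. Since $\Sha(J/k)[p]=0$, local
duality and the Cassels--Tate sequence \cite[I, \S6]{Mi} give an exact
sequence
\begin{equation*}
    0\to H^1(k,J)_p\to\bigoplus_vH^1(k_v,J)_p\to\Hom(J(k),\QZ),
\end{equation*}
which identifies this group with the Pontryagin dual of the cokernel of
$\rho$. That dual is divisible by hypothesis.
\end{proof}

\section{The Fixed Subgroup of Frobenius}\label{se:fixed}

\subsection{Reducing to $M^\phi$}\

Let $Y$ be a smooth projective geometrically connected variety over
$\F_q$. Put
\begin{equation*}
    K=\F_q(Y),\qquad K_e=K\F_{q^e},\qquad\bar K=K\bar\F_q,\qquad
    M=\B(\bar K).
\end{equation*}
Let $\phi$ be the generator of the Galois group of $\bar K/K$ that
raises constants to the $q$th power. This Galois group has
cohomological dimension one, so the restriction maps
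\begin{equation}\label{eq:res}
    H^i(K_e,\QZ(r))\to H^i(\bar K,\QZ(r))^{\phi^e}
\end{equation}
are surjective.

\begin{proposition}\label{pr:reduce}
Restriction $\B(K)\to M^\phi$ is a split surjection with divisible
kernel, and $M^\phi(\omega2)\subset\Br(\bar Y)_p^\phi$.
\end{proposition}

\begin{proof}
By the Hochschild--Serre spectral sequence, the kernel is the group of
coinvariants of $\phi$ on $H^1(\bar K,\QZ(1))=\bar K^*\otimes\QZ$. It
is thus divisible, and the surjection splits. So every element of
$M^\phi(\omega2)$ lifts to $\B(K)(\omega2)$. By Lemma~\ref{le:char} the
residues of the lift die over $\bar\F_q$, and purity gives the
inclusion.
\end{proof}

Our goal is the reverse inclusion.

\subsection{Elements of Infinite Height}\

The next proposition combines the Merkurjev--Suslin theorem with a
condition that we shall verify by weights, a combination familiar from
\cite{CSS}.

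\begin{proposition}\label{pr:infinite}
Let $N\subset M$ be a divisible $\phi$-stable subgroup on which
$q^e\phi^e-1$ is surjective for every $e\ge1$. Then
$N^\phi\subset M^\phi(\omega)$. If $Y$ is a surface and $C\subset Y$ is
a smooth ample curve, this applies to $N=\Br(\bar Y\setminus\bar C)_p$.
\end{proposition}

\begin{lemma}\label{le:formal}
\begin{enumerate}[\rm(a)]
\item If $\psi$ is an endomorphism of an abelian group $A$ with
divisible kernel, then $A[m]\cap\psi(A)=\psi(A[m])$ for all $m\ge1$.
\item Let $N\subset N'$ be $\phi$-stable subgroups of $M$, with $N$
divisible. If $N[m]\subset(\phi-1)(N'[m])$ for every power $m$ of $p$,
then $N^\phi\subset(N')^\phi(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $m\psi(y)=0$, then $my=mz$ for some $z\in\ker\psi$, and
$\psi(y)=\psi(y-z)$.

(b) Write $\alpha\in N^\phi$ as $m\beta$ with $\beta\in N$. Then
$(\phi-1)\beta$ lies in $N[m]$, so it equals $(\phi-1)\gamma$ for some
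$\gamma\in N'[m]$. Now $\beta-\gamma\in(N')^\phi$ and
$m(\beta-\gamma)=\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:infinite}]
Let $m$ be a power of $p$. Choose $e$ with $q^e\equiv1\pmod m$, and put
$\psi=q^e\phi^e-1$. A generator of $\Z_p(1)$ identifies
$H^2(\bar K,\QZ(2))$ with $M$, and under this identification Frobenius
acts as $q\phi$. By \eqref{eq:res}, the kernel of $\psi$ on $M$ is
therefore a quotient of $H^2(K_e,\QZ(2))$. This group is
$K_2(K_e)\otimes\QZ$ by \cite{MS}, so the kernel is divisible. Since
$N\subset\psi(M)$, Lemma~\ref{le:formal}(a) gives
\begin{equation*}
    N[m]\subset\psi(M[m])=(\phi^e-1)(M[m])\subset(\phi-1)(M[m]).
\end{equation*}
Lemma~\ref{le:formal}(b) now proves the first claim.

For the second, let $U=\bar Y\setminus\bar C$. This is an affine
surface, so $H^3(U,\mu_p)=0$, and the cofinite group $N=\Br(U)_p$ is
divisible. Consider the exact sequence
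\begin{equation*}
    0\to\Br(\bar Y)_p\to N\to H^1(\bar C,\QZ).
\end{equation*}
It shows that every eigenvalue of $\phi$ on the rational Tate module of
$N$ occurs in $H^2(\bar Y,\Q_p(1))$ or in $H^1(\bar C,\Q_p)$. By
\cite{De1} these eigenvalues have absolute value $1$ or $q^{-1/2}$.
Hence $q^e\phi^e-1$ is invertible on the rational Tate module and
surjective on its quotient $N$.
\end{proof}

\subsection{Abelian Varieties}\

\begin{proposition}\label{pr:abelian}
If $Y$ is an abelian variety, then
$\Br(\bar Y)_p^\phi\subset M^\phi(\omega2)$.
\end{proposition}

\begin{proof}
Let $N'\subset M$ be the image of $H^1(\bar Y,\QZ)\otimes\bar K^*$
under cup product. It is a quotient of
$H^1(\bar Y,\Q_p)\otimes\bar K^*$. This vector space is a union of
finite-dimensional $\phi$-stable subspaces on which all eigenvalues
have absolute value $q^{-1/2}$. So Proposition~\ref{pr:infinite} gives
$(N')^\phi\subset M^\phi(\omega)$.

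The cohomology of $\bar Y$ is an exterior algebra on $H^1$. Hence
$N=\Br(\bar Y)_p$ is divisible, and for each power $m$ of $p$ the group
$N[m]$ is generated by classes $a\cup b$ with
\begin{equation*}
    a\in H^1(\bar Y,\Z/m\Z),\qquad
    b\in H^1(\bar Y,\mu_m)\subset\bar K^*/\bar K^{*m}.
\end{equation*}
In particular $N\subset N'$.

Given $a$ and $b$, choose $e$ with $\phi^ea=a$. The map $\phi^e-1$ is
surjective on $H^1(\bar Y,\QZ(1))$, by weights. Its kernel on
$H^1(\bar K,\QZ(1))$ is divisible, by \eqref{eq:res} and Kummer theory.
By Lemma~\ref{le:formal}(a), $b=(\phi^e-1)h$ for some
$h\in\bar K^*/\bar K^{*m}$. Then
\begin{equation*}
    a\cup b=(\phi^e-1)(a\cup h)\in(\phi-1)(N'[m]).
\end{equation*}
Lemma~\ref{le:formal}(b) gives
$N^\phi\subset(N')^\phi(\omega)\subset M^\phi(\omega2)$.
\end{proof}

\section{Dividing an Unramified Class on a Surface}\label{se:monodromy}

For a general surface no such cup products are available. We vary the
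ramification curve instead.

\begin{proposition}\label{pr:divide}
Let $Y$ be a smooth projective geometrically connected surface over
$\F_q$, and let $S$ be its blow-up at a closed point. Let
$\alpha\in\Br(\bar Y)_p^\phi$ and $n\ge1$. Then there are an integer
$e$ prime to $p$, a smooth ample curve $C\subset S\otimes\F_{q^e}$, and
a class $\beta\in\Br(\bar S\setminus\bar C)_p$ such that
$\phi^e\beta=\beta$ and $p^n\beta=\alpha$.
\end{proposition}

We shall show that the scheme of pairs $(C,\beta)$ has a geometrically
irreducible component defined over $\F_q$. The blow-up supplies a
relation among three vanishing cycles, which is needed when $p=2$.

\subsection{Groups Generated by Transvections}\

Let $\Lambda$ be a free $\Z_p$-module of finite rank with an
alternating $\Z_p$-valued form $\langle\ ,\ \rangle$, possibly
degenerate. For $\tau\in\Lambda$ and $c\in\Z_p$ define
\begin{equation*}
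    T_\tau^c(x)=x+c\langle x,\tau\rangle\tau,\qquad
    x\in\Lambda\otimes\Q_p.
\end{equation*}
Let $\Delta\subset\Lambda$, and let $G\subset\GL(\Lambda)$ be the
closed subgroup generated by the $T^c_\tau$ with $\tau\in\Delta$ and
$c\in\Z_p$. We impose the following conditions, the first two of which
are modeled on \cite{Ja}.
\begin{enumerate}[\indent(i)]
\item $\Delta$ spans $\Lambda$ and is a single orbit of $\Z_p^*\cdot G$.
\item The form is nonzero modulo $p$.
\item If $p=2$, there are pairwise orthogonal
$\tau_1,\tau_2,\tau_3\in\Delta$ with $\tau_1+\tau_2+\tau_3=0$.
\end{enumerate}

\begin{lemma}\label{le:orbit}
Assume {\rm(i)--(iii)}, and let $x_0\in\Lambda\otimes\Q_p$ satisfy
$\langle x_0,\Lambda\rangle\subset\Z_p$. Then for each $n\ge1$, some
orbit of $G$ contains more than half of the elements of
$(x_0+\Lambda)/p^n\Lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct a submodule $W\subset\Lambda$ that meets
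$\Delta$, on which the form is perfect, and whose rank is $2$ for odd
$p$ and $4$ for $p=2$. Thus $\Lambda=W\oplus W^\perp$. We also arrange
that the group $G_W$ of elements of $G$ fixing $W^\perp$ pointwise is
transitive on the set $W\setminus pW$ of primitive vectors.

By (i) and (ii) there are $e,f\in\Delta$ with $\langle f,e\rangle=1$.
The maps $T_e^c$ and $T_f^c$ generate $\SL(\Z_pe+\Z_pf)$. For odd $p$
we take $W$ to be this plane.

Let $p=2$ and $L=\Z_2\tau_1+\Z_2\tau_2$. By (i) and (ii), no element of
$\Delta$ is orthogonal to $\Lambda$ modulo $2$. Applying this to all
three $\tau_i$, we see that $\langle\ ,\tau_1\rangle$ and
$\langle\ ,\tau_2\rangle$ are independent modulo $2$. So there are
$f_1,f_2\in\Delta$ and a basis $e_1,e_2$ of $L$ such that the matrix
$(\langle f_i,e_j\rangle)$ is the identity. The three tensors
$\tau_i\otimes\tau_i$ form a basis of the symmetric tensors in
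$L\otimes L$. Hence the commuting maps $T^c_{\tau_i}$ generate the
group $H$ of all maps
\begin{equation*}
    x\mapsto x+\sum_{i,j}c_{ij}\langle x,e_i\rangle e_j,\qquad
    c_{ij}=c_{ji}\in\Z_2.
\end{equation*}
In particular $T_{e_i}^c\in G$ and $Hf_i=f_i+L$. Adding a multiple of
$e_1$ to $f_2$, we may assume that $\langle f_1,f_2\rangle=0$. Put
$W_i=\Z_2e_i+\Z_2f_i$ and $W=W_1\oplus W_2$. Then $G_W$ contains $H$,
$\SL(W_1)$ and $\SL(W_2)$.

A vector of $W$ with primitive $W_1$-component can be moved by
$\SL(W_1)\times\SL(W_2)$ into $f_1+\Z_2e_2$, and then by $H$ to $f_1$.
Likewise a vector with primitive $W_2$-component can be moved to $f_2$.
Both statements apply to $f_1+f_2$, which proves transitivity.

\emph{Step 2.} Let $R$ be the set of $r\in W^\perp$ such that
$b+r\in\Delta$ for some primitive $b\in W$, and hence for all of them.
We claim that $R$ spans $W^\perp$. Let $\Lambda'$ be the span of $W$,
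$R$ and $p\Lambda$. Take $\tau=b+r\in\Delta$, with $b\in W$ and
$r\in W^\perp$. There are three cases.
\begin{itemize}
\item If $b$ is primitive, then $\tau\in\Lambda'$.
\item Suppose that $b\in pW$ and that $\langle\tau',\tau\rangle$ is a
unit for some $\tau'\in\Delta$ with primitive $W$-component. Then
$T_\tau^1(\tau')\in\Delta$ also has primitive $W$-component. Both
vectors lie in $\Lambda'$, so again $\tau\in\Lambda'$.
\item Otherwise $\langle\Lambda',\tau\rangle\subset p\Z_p$.
\end{itemize}
In each case $T^c_\tau$ preserves $\Lambda'$. Thus $\Lambda'$ is
$G$-stable and meets $\Delta$, so $\Lambda'=\Lambda$ by (i). Nakayama's
lemma proves the claim.

\emph{Step 3.} We have $x_0+\Lambda=W+(z_0+W^\perp)$ for some
$z_0\in W^\perp\otimes\Q_p$. Let $x=a+z$ belong to this coset, with
$a\in W$ primitive and $z\in z_0+W^\perp$, and let $r\in R$. There is a
primitive $b\in W$ such that $a+b$ is primitive and
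$\langle a,b\rangle+\langle z,r\rangle$ is a unit. Indeed, if
$\langle z,r\rangle\in p\Z_p$, take $\langle a,b\rangle=1$. Otherwise
take $b=a$ for odd $p$, and for $p=2$ take $b$ orthogonal to $a$ and
independent of $a$ modulo $2$, which is possible in rank $4$. A
suitable $T^c_{b+r}$ now carries $x$ to $(a+b)+(z+r)$.

By Step 2, sums of elements of $R$ represent every class of
$W^\perp/p^nW^\perp$. Together with Step 1, this shows that the
elements of $(x_0+\Lambda)/p^n\Lambda$ with primitive $W$-component all
lie in one orbit. Their proportion is at least $1-p^{-2}>1/2$.
\end{proof}

\subsection{A Linear System on $S$}\

Let $E$ be a component of the exceptional divisor of
$\bar S\to\bar Y$. Let $A$ be the pullback of a large multiple of an
ample divisor on $Y$, minus the whole exceptional divisor. Then $A$ is
very ample and $A\cdot E=1$. We take the multiple so large that the
genus $g$ of a smooth member of $|2A|$ exceeds the minimal number $h$
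of generators of $H^3(\bar S,\Z_p)$.

Let $P=|2A|$, a projective space over $\F_q$. For a geometric point $t$
of $P$, write $C_t$ for the corresponding curve and $U_t$ for its
complement. Let $Z\subset P$ be the locus of singular members and
$P^\circ=P\setminus Z$. The locus $Z$ is the image of a projective
bundle over $S$, so it is geometrically irreducible.

For the rest of this subsection we work over $\bar\F_q$ and omit Tate
twists. Let $\eta$ be a geometric generic point of $P$, and let
$\Lambda$ be the $p$-adic Tate module of $\Br(U_\eta)$. By the Kummer
sequence, $\Lambda$ is the quotient of
\begin{equation*}
    \tilde\Lambda=H^2(U_\eta,\Z_p)
\end{equation*}
by the span of the divisor classes. The residue map
$\partial\colon\tilde\Lambda\to H^1(C_\eta,\Z_p)$ factors through
$\Lambda$. We give $\tilde\Lambda$ and $\Lambda$ the alternating form
$\langle x,y\rangle=\partial x\cup\partial y$. The geometric
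fundamental group of $P^\circ$ acts on both modules.

\begin{lemma}\label{le:monodromy}
There is a subset $\Delta\subset\Lambda$ satisfying {\rm(i)--(iii)} for
which $G$ is the image of the geometric fundamental group of $P^\circ$.
\end{lemma}

\begin{proof}
We use Picard--Lefschetz theory in the following form (see
\cite[Exp.~XV]{DK}, and \cite[\S1]{DM} for the deformation of nodes).
Suppose that the singularities of $C_s$ are $r$ nodes imposing
independent conditions on $|2A|$. Then $Z$ is a normal crossings
divisor at $s$, with one branch for each node. A specialization of
$\eta$ to $s$ gives pairwise orthogonal vanishing cycles
$\delta_1,\dots,\delta_r\in H^1(C_\eta,\Z_p)$. The inertia group of the
$i$th branch acts on $H^1(C_\eta,\Z_p)$ as the full group
$\{T^c_{\delta_i}:c\in\Z_p\}$. With coefficients in $\QZ$, there is an
exact sequence
\begin{multline}\label{eq:vanishing}
    0\to H^1(C_s)\to H^1(C_\eta)\xrightarrow{(\cup\,\delta_i)}(\QZ)^r\\
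    \to H^2(C_s)\to H^2(C_\eta)\to0,
\end{multline}
in which the map out of $(\QZ)^r$ is the boundary map of the dual graph
of $C_s$.

\emph{Step 1: a member with three nodes.} The system $|A|$ embeds $E$
as a line. So $|A-E|$ has no base points, and $2A-E$ is very ample. By
Bertini's theorem there is a smooth irreducible $C'\in|2A-E|$ meeting
$E$ transversally, in $(2A-E)\cdot E=3$ points. Let $C_s=C'+E$. Its
nodes impose independent conditions, because
$H^0(\bar S,2A)\to H^0(E,\mathcal O(2))$ is onto. Its dual graph has
two vertices joined by three edges. By \eqref{eq:vanishing}, with
suitable signs,
\begin{equation}\label{eq:pants}
    \delta_1+\delta_2+\delta_3=0.
\end{equation}
A general point of a branch of $Z$ at $s$ gives an irreducible curve
with one node. Such curves therefore form a dense open subset $Z^\circ$
of the hypersurface $Z$.

\emph{Step 2: the local monodromy.} Let $f\colon\mathcal U\to P$ be the
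family of the $U_t$, and let $\M=R^2f_!(\QZ)$. By Poincar\'e duality,
$\tilde\Lambda$ is the Pontryagin dual of the stalk $\M_\eta$. With
coefficients in $\QZ$, we have exact sequences
\begin{equation}\label{eq:compact}
    H^1(\bar S)\to H^1(C_t)\xrightarrow{\iota}\M_t\to
    H^2(\bar S)\to H^2(C_t),
\end{equation}
compatible with specialization. For $t=\eta$ the transpose of $\iota$
is $\pm\partial$.

Specialize $\eta$ to a point $t$ of $Z^\circ$, with vanishing cycle
$\delta$. Then $H^2(C_t)=H^2(C_\eta)$, so \eqref{eq:vanishing} and
\eqref{eq:compact} give an exact sequence
\begin{equation}\label{eq:thimble}
    0\to\M_t\to\M_\eta\xrightarrow{\tau}\QZ\to0
\end{equation}
and show that $\M_\eta=\M_t+\iota H^1(C_\eta)$. Here $\tau$ is an
element of $\tilde\Lambda$, which we normalize by
$\partial\tau=\delta$. Inertia fixes $\M_t$ and acts on $H^1(C_\eta)$
by the $T_\delta^c$. Hence it acts on $\M_\eta$ by the maps
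\begin{equation*}
    y\mapsto y+c\,\iota(\delta\otimes\tau(y)),\qquad c\in\Z_p,
\end{equation*}
and on $\tilde\Lambda$ by the maps $T^c_\tau$.

Let $\tilde\Delta$ consist of the unit multiples of the elements $\tau$
obtained from all $t\in Z^\circ$ and all specializations. Let $\Delta$
be its image in $\Lambda$. Every specialization to $t$ factors through
one to the generic point of $Z^\circ$, with the same $\tau$, and the
latter specializations are all conjugate. So $\tilde\Delta$ is a single
monodromy orbit up to units. Since $P$ is simply connected, purity of
the branch locus shows that the inertia groups generate the fundamental
group of $P^\circ$ topologically. Its image in $\GL(\Lambda)$ is
therefore $G$.

\emph{Step 3: condition} (i). It remains to see that $\tilde\Delta$
spans $\tilde\Lambda$. Let $y\in\M_\eta$ be killed by all of
$\tilde\Delta$. Then $y$ is invariant under monodromy, and by
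\eqref{eq:thimble} it extends to a section of $\M$ over
$P^\circ\cup Z^\circ$. This open set contains a general line $l$ of
$P$. The fibers of $f$ are smooth affine surfaces, so $R^if_!(\QZ)=0$
for $i<2$, and
\begin{equation*}
    H^0(l,\M)=H^2_c(f^{-1}(l),\QZ).
\end{equation*}
Now $f^{-1}(l)$ is an $\A^1$-bundle over the complement $S'$ of the
base locus of the pencil $l$. The base locus is finite and nonempty, so
the group above is $H^0_c(S',\QZ)=0$. Hence $y=0$, and the claim
follows by duality.

\emph{Step 4: condition} (ii). By the Gysin sequence, the cokernel of
$\partial$ embeds in $H^3(\bar S,\Z_p)$. So the image of $\Lambda$ in
the symplectic space $H^1(C_\eta,\F_p)$ has dimension at least
$2g-h>g$. It cannot be isotropic.

\emph{Step 5: condition} (iii). The three branches of $Z$ at the point
$s$ of Step 1 give $\tau_i\in\tilde\Delta$ with
$\partial\tau_i=\delta_i$. These are pairwise orthogonal. By
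\eqref{eq:pants}, their sum is the restriction of some
$\xi\in H^2(\bar S,\Z_p)$. The map $\M_s\to\M_\eta$ factors through the
stalk at the generic point of each branch, so each $\tau_i$ kills its
image. By \eqref{eq:compact}, $\xi$ then annihilates the kernel of
\begin{equation*}
    H^2(\bar S,\QZ)\to H^2(C_s,\QZ)=(\QZ)^2.
\end{equation*}
This kernel is the annihilator of the classes of $C'$ and $E$. By
Poincar\'e duality $\xi\in\Z_p[C']+\Z_p[E]$. Hence
$\tau_1+\tau_2+\tau_3=0$ in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:divide}]
We return to the base field $\F_q$. Over $P^\circ$, the family
$\mathcal U$ is the complement of a relative smooth divisor in a smooth
proper scheme. So for each power $m$ of $p$ the sheaf $R^2f_*\mu_m$ is
locally constant there and commutes with base change. Its quotient by
the image of $\Pic(\bar S)$ is a locally constant sheaf on $P^\circ$
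with stalks $\Br(U_t)[m]$. For large $m$, the $\phi$-invariant class
$\alpha$ defines a section of this sheaf. The solutions of
$p^n\beta=\alpha$ thus form a finite \'etale cover
$\mathcal Y\to P^\circ$ defined over $\F_q$.

As $U_\eta$ is affine, $\Br(U_\eta)_p$ is divisible and so equals
$(\Lambda\otimes\Q_p)/\Lambda$. Let $x_0$ represent $\alpha$. Since
$\alpha$ is unramified, $\partial x_0\in H^1(C_\eta,\Z_p)$, and hence
$\langle x_0,\Lambda\rangle\subset\Z_p$. Multiplication by $p^n$
identifies the fiber $\mathcal Y_\eta$ with
$(x_0+\Lambda)/p^n\Lambda$.

By Lemmas~\ref{le:orbit} and~\ref{le:monodromy}, one geometric
component of $\mathcal Y$ has more than half of the total degree over
$P^\circ$. It is the only such component, so it is defined over $\F_q$.
By the Lang--Weil estimate it has a point over $\F_{q^e}$ for all large
$e$, and we choose $e$ prime to $p$. This point is the required pair
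$(C,\beta)$.
\end{proof}

\section{Proof of Main Theorem}\label{se:proof}

\begin{proof}
(1) Propositions~\ref{pr:below} and~\ref{pr:finite} give the first
sentence. The remaining Ulm invariants are
\begin{equation*}
    U_p(\omega2+\lambda,\Br(K))=U_p(\lambda,\Phi_p(K)).
\end{equation*}
By Ulm's theorem, $\Br(K)_p\cong\Br(K')_p$ if and only if
$\Phi_p(K)\cong\Phi_p(K')$.

If $\operatorname{char}k=\ell>0$, we must also consider $\Br(K)_\ell$.
The $\ell$th power map on the multiplicative group of a separable
closure of $K$ is injective with $\ell$-torsion cokernel, and $K$ has
$\ell$-cohomological dimension at most one. So $\Br(K)_\ell$ is
divisible. It has rank $\aleph_0$, because $\Br(k)_\ell$ is divisible
of that rank and the kernel of $\Br(k)\to\Br(K)$ is killed by the
degree of any closed point of a smooth variety with function field $K$.
Thus $\Br(K)_\ell$ is independent of $K$ up to isomorphism.

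Finally, the Auslander--Brumer--Faddeev theorem \cite[\S1.5]{CS}
expresses $\B(k(t))$ as the direct sum of $\B(k)$ and character groups
of global fields. Since $2\B(k)$ is divisible, Lemma~\ref{le:char}
gives $\Phi(k(t))=0$, as in \cite{FSS1}.

(2) We claim that $M^\phi(\omega2)=\Br(\bar Y)_p^\phi$.
Proposition~\ref{pr:reduce} gives one inclusion, and for abelian
varieties Proposition~\ref{pr:abelian} gives the other. Let $Y$ be a
surface, $\alpha\in\Br(\bar Y)^\phi_p$ and $n\ge1$. Take $e$, $C$ and
$\beta$ from Proposition~\ref{pr:divide}.
Proposition~\ref{pr:infinite}, applied to $S\otimes\F_{q^e}$, shows
that $\beta\in M^{\phi^e}(\omega)$. Hence
$\alpha\in M^{\phi^e}(\omega+n)$. The map
\begin{equation*}
    e^{-1}(1+\phi+\dots+\phi^{e-1})\colon M^{\phi^e}\to M^\phi
\end{equation*}
fixes $\alpha$, so $\alpha\in M^\phi(\omega+n)$. As $n$ was arbitrary,
the claim follows.

By Proposition~\ref{pr:reduce}, $\B(K)$ is the direct sum of $M^\phi$
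and a divisible group. So $\B(K)(\omega2)$ is the full inverse image of
$\Br(\bar Y)_p^\phi$. Dividing by maximal divisible subgroups gives the
formula for $\Phi_p(K)$.

(3) This is Proposition~\ref{pr:number}.
\end{proof}

\begin{remark*}
For smooth projective $Y$ of any dimension, Proposition~\ref{pr:reduce}
still embeds $\Phi_p(K)$ in the group displayed in part (2). For
example, $\Br(K)\cong\Br(k(t))$ whenever $\bar Y$ is rational.
\end{remark*}

\begin{proof}[Proof of Corollary~\ref{co:length}]
Choose $q=\ell^{2f}$ with $f\ge1$ and $4\ell^f>m$. By
\cite[Thms.~4.1 and 4.2]{Wa} there are elliptic curves $E$, $E'$ over
$\F_q$, with Frobenius endomorphisms $\pi$, $\pi'$, such that $E'$ is
supersingular of trace $a'=2\ell^f$, while $E$ is ordinary of trace
$a=a'-m$ and $\End(E)=\Z[\pi]$. Put $k=\F_q(E')$ and $K=k(E)$, so that
$K$ is the function field of $Y=E\times E'$.

The two curves are not geometrically isogenous. For $p\neq\ell$ the
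K\"unneth formula therefore gives a $\phi$-equivariant isomorphism
\begin{equation*}
    \Br(\bar Y)_p\cong\Hom(T_pE,E'(\bar\F_q)_p),
\end{equation*}
where $T_pE$ is the Tate module. Since $\End(E)=\Z[\pi]$, the
endomorphism $\pi$ is not scalar on $E[p]$. Hence
$T_pE\cong\Z_p[x]/(x^2-ax+q)$, with $\phi$ acting as $x$. It follows
that $\Br(\bar Y)_p^\phi$ is the kernel of
\begin{equation*}
    \pi'^2-a\pi'+q=m\pi'
\end{equation*}
on $E'(\bar\F_q)_p$. By part (2), $\Phi(K)\cong(\Z/m\Z)^2$.

By part (1), the Ulm length of $\Br(K)_p$ for any function field is
$\omega2+n$, where $p^n$ is the exponent of $\Phi_p(K)$. The choices
$m=p^n$ realize every $n\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:eleven}]
The curve is $E=X_1(11)$. It has discriminant $-11$, all its Tamagawa
numbers are $1$, $E(\Q)\cong\Z/5\Z$, and $\Sha(E/\Q)=0$ (see \cite{CM}
for the last fact). By parts (1) and (3), it suffices to show that
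$E(\Q_p)_p=E(\Q)_p$ for every prime $p$.

If $p\neq2,11$, the torsion subgroup of $E(\Q_p)$ embeds in $E(\F_p)$,
which has order at most $p+1+2\sqrt p<5p$. So $E(\Q)$ has index less
than $p$ in this torsion subgroup. If $p=11$, then $E(\Q_{11})$ is an
extension of a group of order $10$ by $\Z_{11}$, and has no
$11$-torsion. If $p=2$, a point of order two would give a root
$x\in\Q_2$ of $4x^3-4x^2+1$. All roots of this polynomial have
valuation $-2/3$, so there is none.
\end{proof}

\end{document}
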